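\documentclass{amsart}
\usepackage{amssymb,enumitem}

\newcommand{\hatc}{\hat{\mathbb C}}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\B}{\mathcal B}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Uniformization by circle domains with boundary of area zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koebe proved that every domain in the Riemann sphere can be mapped conformally onto a slit domain whose boundary has area zero. We establish the corresponding statement for circle domains, strengthening the recent solution of Koebe's circle domain conjecture.

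More precisely, every circle domain is mapped onto a circle domain with boundary of area zero by a homeomorphism of the sphere that is conformal in the domain and arbitrarily close to the identity. Area cannot be replaced by any essentially larger Hausdorff measure. The proof combines holomorphic families of spiral stretchings, Schottky groups, an inequality for the signed area of a difference of two circles, and a transboundary length-area argument.
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{circle domain} we mean a domain in the Riemann sphere $\hatc$ whose complementary components are closed round disks or points. In 1908 Koebe \cite{Koe08} asked whether such domains provide conformal models for all planar domains. He treated the finitely connected case, and He and Schramm \cite{HS93} the countably connected case; see also \cite{Sch95}. Various classes of uncountably connected domains are covered by \cite{HK90,KN24,KN26,LR26}. The recent preprint \cite[Theorem 1.1]{Ope26} proves the general statement: \emph{every domain in $\hatc$ is conformally equivalent to a circle domain}.

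For the other classical family of models, the parallel slit domains, a more precise theorem has long been available. Every domain is conformally equivalent to a slit domain \emph{whose boundary has area zero} \cite{Koe18}; see also \cite[Chapter II]{Cou50}. The point components of a circle domain can have positive total area. This raises the question whether that area can always be eliminated, so that the domain and its complementary disks fill the sphere up to a null set.

The answer is affirmative when the circle domain is countably connected or uniform, as in \cite{HS93,HK90,KN24}, because its boundary then has area zero automatically. The same holds if the circle domain is \emph{conformally rigid}, that is, if all of its conformal maps onto circle domains are M\"obius transformations \cite{Sib68}. To our knowledge the general question has remained open. We answer it affirmatively.

\begin{theorem}\label{thm:koebe}
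Every domain in $\hatc$ is conformally equivalent to a circle domain whose boundary has area zero.
\end{theorem}

The two standard ways of deforming a circle domain do not give this result. Quasiconformal deformations can be made to preserve all boundary circles \cite{Sib68}, but they map sets of positive area to sets of positive area. Extremal maps, such as the slit maps in \cite{Koe18,AB50}, eliminate the area, but they destroy the circles and may turn points into continua. Homeomorphisms that are conformal off a set and change its size drastically are known for specially constructed sets, such as Bishop's flexible curves \cite{Bis94}. Here the set is given, and infinitely many circles, with no separation between them, have to remain round.

Theorem \ref{thm:koebe} follows from the existence theorem of \cite{Ope26} and the next result, whose proof is independent of that work. For a circle domain $\Omega$, let $\mathcal F(\Omega)$ be the space of homeomorphisms of $\hatc$ that map $\Omega$ conformally onto a circle domain, with the topology of uniform convergence.

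\begin{theorem}\label{thm:main}
Let $\Omega\subset\hatc$ be a circle domain. The maps $f\in\mathcal F(\Omega)$ for which $f(\partial\Omega)$ has area zero form a dense $G_\delta$ subset of $\mathcal F(\Omega)$. In particular, there are such maps arbitrarily close to the identity.
\end{theorem}

The theorem also bears on the rigidity problem, for which we refer to \cite{HS94} and the survey \cite{NY26}.

\begin{corollary}\label{cor:rigid}
A circle domain is conformally rigid if and only if each of its conformal maps onto a circle domain with boundary of area zero is the restriction of a M\"obius transformation.
\end{corollary}

To prove Theorem \ref{thm:main}, we show that a fixed proportion of the area of $E=\partial\Omega$ can be removed by an arbitrarily small perturbation. The argument has four steps.

(1) In Section \ref{sec:area} we develop a way to compare two maps $f,g$ without any bound on their dilatations. The Jacobian of $f-g$ has integral zero. It is non-negative where $f$ and $g$ solve the same Beltrami equation, and it has non-negative integral over a disk that both maps send to disks. Thus the negative contributions, which come only from errors, control all the others.

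(2) Near a density point of $E$, the complement of $E$ occupies an arbitrarily small proportion of the area. In Section \ref{sec:spiral} we enlarge it to a definite proportion by a Beltrami coefficient on $E$ of modulus close to one. The coefficient is found by averaging over a holomorphic family. Holomorphic dependence is a standard tool for area distortion since the work of Astala \cite{Ast94}.

(3) In Sections \ref{sec:round} and \ref{sec:cutoff} we make the disks round again and join the deformation to the identity across a surrounding annulus. The annulus hides the deformation from the outside, in the manner of the coated inclusions of Hashin and Shtrikman \cite{HaS62}.

(4) In Section \ref{sec:global} we perform these deformations simultaneously in the squares of a fine grid. Step (1) shows that the gain in area survives. Together with a length-area argument in the spirit of Schramm's transboundary extremal length \cite{Sch95}, it also shows that the resulting map is close to the identity.

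Finally, in Section \ref{sec:example} we observe that no better bound on the size of the boundary is possible in Theorem \ref{thm:koebe}.

\section{Reflections and signed area}\label{sec:area}

We write $\D(a,r)$ for the open disk with center $a$ and radius $r$, and $\D=\D(0,1)$. The center and radius of a disk $B$ are $a_B$ and $r_B$, and $LB=\D(a_B,Lr_B)$. The Euclidean area of a set $X$ is $|X|$. The letters $c,C$ denote positive absolute constants that may change from line to line.

The Jacobian of $u\in W^{1,2}_{\mathrm{loc}}(\C)$ is $J(u)=|\partial u|^2-|\dbar u|^2$. If $u$ is holomorphic and bounded near $\infty$, then Stokes' theorem gives
\begin{equation}\label{eq:null}
\int_\C J(u)\,dA=0.
\end{equation}

A \emph{Beltrami coefficient} is a measurable function $\mu$ with bounded support and $\|\mu\|_\infty<1$. Its \emph{principal solution} is the unique quasiconformal map $f$ of $\C$ with $\dbar f=\mu\,\partial f$ a.e.\ and $f(z)=z+O(1/z)$ at $\infty$. The principal solution of $\lambda\mu$ depends holomorphically on $\lambda$. See \cite[Chapter 5]{AIM09} for these facts. If $\mu$ vanishes outside $\D(0,T)$, then the classical estimates for univalent functions \cite[Chapters 1 and 3]{Pom75} give
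\begin{equation}\label{eq:sigma}
|f|\le 2T \ \text{ on } \D(0,T),\qquad |f(\D(0,T))|\le\pi T^2,\qquad |f'(z)|\le \tfrac43\ \text{ for } |z|\ge 2T.
\end{equation}

The following construction is due to Sibner \cite{Sib68}; see also \cite{BKM09}.

\begin{lemma}\label{lem:reflect}
Let $\B$ be a family of pairwise disjoint open disks with bounded union, and let $\mu$ be a Beltrami coefficient. Then $\mu$ can be redefined on $\bigcup\B$ so that its principal solution maps each $B\in\B$ onto a disk.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the group generated by the reflections $R_B$ in the circles $\partial B$, and let $S=\hatc\setminus\bigcup_{B\in\B}\overline B$. A reduced word $R_{B_1}\circ\dots\circ R_{B_k}$ maps $S$ into $B_1$, so the sets $\gamma(S)$, $\gamma\in\Gamma$, are pairwise disjoint. We transport the conformal structure defined by $\mu|_S$ to each $\gamma(S)$ by $\gamma$, and use the standard structure elsewhere. This gives a $\Gamma$-invariant structure. It is represented by a Beltrami coefficient that equals $\mu$ a.e.\ outside $\bigcup\B$.

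If $f$ is the principal solution, then $f\circ R_B\circ f^{-1}$ is an anti-conformal homeomorphism of $\hatc$ that fixes the Jordan curve $f(\partial B)$ pointwise. Hence this curve is a circle.
\end{proof}

Let $B$ be a disk. The length of a continuous map $p\colon\partial B\to\C$ is denoted by $\ell(p)$. We call $\alpha\colon\partial B\to\C$ \emph{round}, with center $b$ and radius $\rho\ge0$, if
$$\alpha(a_B+r_Be^{i\theta})=b+\rho e^{i\vartheta(\theta)},$$
where $\vartheta$ is continuous and increasing and $\vartheta(\theta+2\pi)=\vartheta(\theta)+2\pi$. The next lemma is a quantitative, integrated form of the fact that a homeomorphism between circles has non-negative fixed point index, which is central in \cite{HS93}.

\begin{lemma}\label{lem:area}
Let $u\in W^{1,2}(B)$ be continuous on $\overline B$. Suppose that $u=\alpha-\beta-p$ on $\partial B$, where $\alpha,\beta$ are round with radii $\rho,\sigma$, and $\ell(p)<\infty$. Set $I=\int_BJ(u)\,dA$. Then
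\begin{equation}\label{eq:area}
I\ge\pi(\rho-\sigma)^2-\pi(\rho+\sigma)\ell(p)-\tfrac14\ell(p)^2.
\end{equation}
If moreover $p=0$, $\beta(z)=z$, and $b$ is the center of $\alpha$, then
\begin{equation}\label{eq:osc}
r_B\max_{\partial B}|u-(b-a_B)|\le r_BI^{1/2}+r_B^{4/3}(12I)^{1/3}.
\end{equation}
\end{lemma}

\begin{proof}
For continuous maps $v,w\colon\partial B\to\C$ of finite length, let $\langle v,w\rangle=\frac12\operatorname{Im}\int_{\partial B}\bar v\,dw$. This form is real bilinear, symmetric by integration by parts, and unaffected by additive constants. In particular,
\begin{equation}\label{eq:form}
|\langle v,w\rangle|\le\tfrac12\|v\|_\infty\ell(w)\quad\text{and}\quad|\langle v,w\rangle|\le\tfrac14\ell(v)\ell(w).
\end{equation}

We claim that $I=\langle u,u\rangle$. Since $I$ depends only on the boundary values of $u$, we may assume that $u$ is harmonic. The identity holds on smaller concentric disks by Stokes' theorem. The restrictions of $u$ to their boundaries converge uniformly to $u|_{\partial B}$ and have length at most $\ell(u|_{\partial B})$. The claim now follows from the first bound in \eqref{eq:form}.

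Let $\vartheta_1,\vartheta_2$ be the angle functions of $\alpha,\beta$. By symmetry,
$$\langle\alpha,\beta\rangle=\frac{\rho\sigma}2\int\cos(\vartheta_1-\vartheta_2)\,d\vartheta_j\quad\text{for both } j=1,2.$$
Therefore
\begin{equation}\label{eq:two}
\langle\alpha-\beta,\alpha-\beta\rangle=\pi(\rho-\sigma)^2+\frac{\rho\sigma}4\int|e^{i\vartheta_1}-e^{i\vartheta_2}|^2\,d(\vartheta_1+\vartheta_2).
\end{equation}
Since $\ell(\alpha-\beta)\le2\pi(\rho+\sigma)$, inequality \eqref{eq:area} follows from \eqref{eq:form} and \eqref{eq:two}.

For the second part, write $r=r_B=\sigma$ and $s=\max|e^{i\vartheta_1}-e^{i\vartheta_2}|\le2$. The function $|e^{i\vartheta_1}-e^{i\vartheta_2}|$ is $1$-Lipschitz in the parameter $\vartheta_1+\vartheta_2$, which runs over a circle of length $4\pi$. Thus \eqref{eq:two} gives
$$I\ge\pi(\rho-r)^2+\rho rs^3/6.$$
Using the second term if $\rho\ge r/2$ and the first term otherwise, we obtain $r^2s^3\le12I$. Since $|u-(b-a_B)|\le|\rho-r|+rs$ on $\partial B$, this proves \eqref{eq:osc}.
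\end{proof}

\section{Deformation near a density point}\label{sec:local}

In this section and the next, $\Omega\subset\hatc$ is an open set with $\infty\in\Omega$ such that
\begin{equation}\label{eq:standing}
\text{every component of $\hatc\setminus\overline\Omega$ is a disk.}
\end{equation}
Circle domains satisfy \eqref{eq:standing}. We denote the family of these disks by $\B$ and set
$$E=\partial\Omega,\qquad N=\C\setminus E=(\Omega\cap\C)\cup\bigcup\B.$$
We also fix the constant $R=200$.

\begin{proposition}\label{prop:local}
There is an absolute constant $\delta_0\in(0,1/4)$ with the following property. Let $z_0\in\Omega\cap\C$, $r>0$, and $0<\delta\le\delta_0$, and suppose that
$$|N\cap\D(z_0,4Rr)|\le\delta r^2.$$
Let $\B_0$ and $\B_1$ be the families of disks of $\B$ that meet $\overline\D(z_0,2Rr)$ and $\D(z_0,2r)$, respectively. Then there are a continuous map $g\in W^{1,2}_{\mathrm{loc}}(\C)$ and a Beltrami coefficient $\mu$, vanishing outside $E$, such that the following hold.
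\begin{enumerate}[label=\normalfont(\alph*)]
\item\label{it:a} Outside $\overline\D(z_0,2Rr)$ we have $g(z)=z$ and $\mu=0$. The disks of $\B_0$ lie in $\D(z_0,3Rr)$.
\item\label{it:b} There is a set $Z\subset\{Rr\le|z-z_0|\le2Rr\}\setminus\bigcup\B$ with $|Z|\le C\delta^{1/2}r^2$ such that $\dbar g=\mu\,\partial g$ a.e.\ outside $Z\cup\bigcup\B$, while $\mu=0$ and $|\dbar g|\le5$ a.e.\ on $Z$.
\item\label{it:c} For $B\in\B_0$ we have $g|_{\partial B}=\beta_B+p_B$, where $\beta_B$ is round with radius $\sigma_B$ and $\ell(p_B)\le Cr_B$. Moreover, $\sum_{\B_0}\sigma_B^2\le Cr^2$.
\item\label{it:d} For $B\in\B_1$ we have $p_B=0$, and
$$\int_{\Omega\cap\D(z_0,2r)}|g'|^2\,dA+\pi\sum_{B\in\B_1}\sigma_B^2\ge cr^2.$$
\end{enumerate}
\end{proposition}

\subsection{Outline of the proof}
The essential point is that the gain in \ref{it:d} does not depend on $\delta$, whereas the errors in \ref{it:b} and \ref{it:c} become negligible as $\delta\to0$. No uniform bound for $\|\mu\|_\infty$ below $1$ is claimed, and $g$ need not be injective.

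We take an annulus around $z_0$ in which $N$ has a fixed amount of logarithmic area. In the logarithmic coordinate, a constant Beltrami coefficient $\lambda$ on $E$ with $|\lambda|$ close to $1$ compresses this long annulus to one of bounded modulus, unless $\lambda$ is close to $1$. By the mean value property, the logarithmic area of $N$ cannot collapse for all these $\lambda$. This produces a map $\varphi$ that gives $N$ definite area.

We keep $\varphi$ conformal on a large multiple of each disk. The disks then stay almost round, and we can make them exactly round while losing only a constant factor in area. The resulting map $\psi$ is finally cut off to give $g$.

By translating and scaling, we assume from now on that $z_0=0$ and $r=1$. Each $B\in\B_0$ contains a disk of radius $\min\{r_B,R/2\}$ that lies in $\D(0,4R)$. Hence $r_B\le\delta^{1/2}$ and $B\subset\D(0,2R+1)$. In particular,
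\begin{equation}\label{eq:small}
\pi\sum_{B\in\B_0}r_B^2\le\delta.
\end{equation}
By Koebe's distortion theorem, we may fix an absolute constant $L\ge2$ such that every univalent function $\varphi$ on a disk $LB$ satisfies
\begin{equation}\label{eq:koebe}
|\varphi'-\varphi'(a_B)|\le|\varphi'(a_B)|/400\quad\text{on }\overline B.
\end{equation}

\subsection{Spiral stretchings}\label{sec:spiral}

\begin{lemma}\label{lem:spiral}
If $\delta_0$ is small enough, there is a Beltrami coefficient $\mu_0$, vanishing outside $E\cap\D$ and on $LB$ for each $B\in\B_0$, whose principal solution $\varphi$ satisfies $|\varphi(N\cap\D)|\ge c_1$. Here $c_1>0$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $m(X)=\int_X|z|^{-2}\,dA$ denote logarithmic area, and set $\eta=1/(16L^2)$. The function
$$t\mapsto m(N\cap\{t<|z|<4R\})$$
is continuous and at most $\delta/t^2$. It tends to $\infty$ as $t\to0$, because $0\in\Omega$. If $\delta\le\eta/2$, we may therefore choose $t\in(0,1)$ at which its value is $\eta$. Let
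$$A=\{t<|z|<1\},\qquad W=\Omega\cup\D(0,10Lt)\cup\bigcup_{B\in\B_0}LB.$$
Then $W$ is open, $N\cap A\subset W$, and
\begin{equation}\label{eq:lower}
m(N\cap A)\ge\eta-\delta\ge\eta/2.
\end{equation}

We first show that
\begin{equation}\label{eq:upper}
m(A\cap W)\le M:=2+2\pi\log(10L).
\end{equation}
Suppose that $B\in\B_0$ meets $\overline\D(0,t)$. If $r_B>4t$, then $B\subset\D(0,3r_B)$ and $|B\setminus\overline\D(0,t)|\ge2r_B^2$. This gives $m(B\setminus\overline\D(0,t))\ge2/9>\eta$, which is impossible. Hence $r_B\le4t$ and $LB\subset\D(0,10Lt)$.

The remaining disks $B\in\B_0$ satisfy $r_B\le|a_B|$ and $\pi r_B^2/(4|a_B|^2)\le m(B)\le\eta$. Thus $Lr_B\le|a_B|/2$, and
$$m(LB)\le4\pi L^2r_B^2/|a_B|^2\le16L^2m(B).$$
The sum of these quantities is at most $16L^2\eta=1$. Since also $m(\Omega\cap A)\le\eta$, we obtain \eqref{eq:upper}.

For $\lambda\in\D$, let $\varphi_\lambda$ be the principal solution for the coefficient that equals $\lambda z/\bar z$ on $A\setminus W$ and vanishes elsewhere. We use the coordinate $\zeta=s+i\theta=\log z$, in which $m$ is ordinary area, and keep the same names for the corresponding sets. Define
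$$F(\zeta)=F_\lambda(\zeta)=\log\big(\varphi_\lambda(e^\zeta)-\varphi_\lambda(0)\big).$$
The function $F-\zeta$ is $2\pi i$-periodic. With a suitable choice of branches, it tends to $0$ as $s\to\infty$ and to $\log\varphi_\lambda'(0)$ as $s\to-\infty$. We have $\dbar F=\lambda\,\partial F$ a.e.\ on $A\setminus W$, and $\dbar F=0$ a.e.\ elsewhere.

Set $b=(1+\lambda)/(1-\lambda)$ and $G(\zeta)=\gamma(s)+i\theta$, where $\gamma$ is piecewise linear with $\gamma'=b$ on $(\log t,0)$ and $\gamma'=1$ elsewhere. On $A$ we have $\partial G=1/(1-\lambda)$ and $\dbar G=\lambda/(1-\lambda)$. Therefore $J(F-G)\ge0$ a.e.\ outside $A\cap W$, while on $A\cap W$
$$J(F-G)=\frac{|H_\lambda-1|^2-|\lambda|^2}{|1-\lambda|^2},\qquad\text{where } H_\lambda=(1-\lambda)F_\lambda'.$$
As a function of $z$, the map $F-G$ is holomorphic and bounded near $0$ and $\infty$. So \eqref{eq:null} and \eqref{eq:upper} yield $\int_{A\cap W}|H_\lambda-1|^2\,dm\le M$, and hence
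\begin{equation}\label{eq:H}
\int_{A\cap W}|H_\lambda|^2\,dm\le4M\quad\text{for every }\lambda\in\D.
\end{equation}

We now select $\lambda$. Fix $k\in(0,1)$ with $(1-k^2)\,m(A)\le1$. At each point of $A\cap W$, the function $\lambda\mapsto H_\lambda$ is holomorphic and $H_0=1$. By \eqref{eq:lower}, the mean of $\int_{N\cap A}|H_\lambda|^2\,dm$ over the circle $|\lambda|=k$ is thus at least $\eta/2$. Let $\tau=\pi\eta/(16M)$. By \eqref{eq:H}, the arc $|\arg\lambda|<\tau$ contributes at most $\eta/4$ to this mean. Hence there is $\lambda$ outside this arc with $|\lambda|=k$ and $\int_{N\cap A}|H_\lambda|^2\,dm\ge\eta/4$. For this $\lambda$,
\begin{equation}\label{eq:choice}
|1-\lambda|\ge\sin\tau\quad\text{and}\quad\int_{N\cap A}|F'|^2\,dm\ge\frac\eta{16}.
\end{equation}
We set $\varphi=\varphi_\lambda$ and let $\mu_0$ be its coefficient.

It remains to show that $\varphi(A)$ stays away from $\varphi(0)$. The mean of $F-\zeta$ over $\theta$ equals $0$ for $s\ge0$ and $\log\varphi'(0)$ for $s\le\log t$. Thus
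$$\int_AF_s\,dm=-2\pi\big(\log t+\log\varphi'(0)\big),\qquad\text{while}\qquad\int_A(-iF_\theta)\,dm=m(A).$$
We have $F_s=b\,(-iF_\theta)$ on $A\setminus W$ and $F_s=-iF_\theta=F'$ on $A\cap W$. Consequently,
$$-2\pi\big(\log t+\log\varphi'(0)\big)=b\,m(A)+(1-b)\int_{A\cap W}F'\,dm.$$
Here $\operatorname{Re}b=(1-k^2)/|1-\lambda|^2$ and $|1-b|\le2/|1-\lambda|$. By \eqref{eq:upper} and \eqref{eq:H}, the last integral has modulus at most $2M/|1-\lambda|$. Taking real parts, we obtain
$$2\pi\log\frac1{t|\varphi'(0)|}\le\frac{1+4M}{\sin^2\tau}.$$
So $t|\varphi'(0)|\ge c$. Since $\varphi$ is a homeomorphism that is conformal on $\D(0,t)$, Koebe's one-quarter theorem gives $|\varphi-\varphi(0)|\ge c/4$ on $A$. By \eqref{eq:choice},
$$|\varphi(N\cap A)|=\int_{N\cap A}|F'|^2\,|\varphi-\varphi(0)|^2\,dm\ge\frac{c^2\eta}{256}.\qedhere$$
\end{proof}

\subsection{Rounding the disks}\label{sec:round}
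Apply Lemma \ref{lem:reflect} to $\mu_0$ and the family $\B_0$, and call the resulting principal solution $\psi$. It is conformal on $\Omega$ and outside $\D(0,3R)$. Let $q_B$ be the radius of the disk $\psi(B)$ for $B\in\B_0$. By \eqref{eq:sigma},
\begin{equation}\label{eq:psi}
|\psi|\le6R\ \text{ on }\D(0,3R),\qquad\sum_{B\in\B_0}q_B^2\le9R^2.
\end{equation}

\begin{lemma}\label{lem:round}
If $\delta\le c_1/4$, then
$$\int_{\Omega\cap\D(0,2)}|\psi'|^2\,dA+\pi\sum_{B\in\B_1}q_B^2\ge\frac{c_1}8.$$
\end{lemma}

\begin{proof}
For $B\in\B_0$, put $s_B=|\varphi'(a_B)|r_B$. By \eqref{eq:koebe}, $\varphi|_{\partial B}$ is the sum of a round map of radius $s_B$ and a map of length at most $\kappa s_B$, where $\kappa=1/48$. Inequality \eqref{eq:area} gives
\begin{align*}
\int_BJ(\psi-\varphi)\,dA&\ge\pi(q_B-s_B)^2-\pi\kappa\big(|q_B-s_B|+2s_B\big)s_B-\tfrac14\kappa^2s_B^2\\
&\ge\tfrac\pi2(q_B-s_B)^2-3\pi\kappa s_B^2.
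\end{align*}
Outside $\bigcup\B_0$ the maps $\psi$ and $\varphi$ solve the same Beltrami equation, so $J(\psi-\varphi)\ge0$ a.e.\ there. By \eqref{eq:null},
\begin{equation}\label{eq:stab}
\int_\Omega|\psi'-\varphi'|^2\,dA+\pi\sum_{\B_0}(q_B-s_B)^2\le\frac\pi8\sum_{\B_0}s_B^2.
\end{equation}

Let $Y^2$ be the quantity to be estimated, and let $X^2$ be the same expression with $\varphi',s_B$ in place of $\psi',q_B$. By \eqref{eq:koebe} and Lemma \ref{lem:spiral}, we have $X^2\ge|\varphi(N\cap\D)|/2\ge c_1/2$. By \eqref{eq:sigma} and \eqref{eq:small},
$$\pi\sum_{\B_0\setminus\B_1}s_B^2\le2\delta\le X^2.$$
So the right-hand side of \eqref{eq:stab} is at most $X^2/4$. The triangle inequality in $L^2\oplus\ell^2$ gives $|X-Y|\le X/2$, and hence $Y^2\ge c_1/8$.
\end{proof}

\subsection{Cutting off}\label{sec:cutoff}
Let $\Sigma=\{R\le|z|\le2R\}$. Although $\psi$ may be very distorted inside the disks that meet $\Sigma$, it is well behaved on most of $E\cap\Sigma$.

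\begin{lemma}\label{lem:shell}
There is a set $Z_0\subset E\cap\Sigma$ with $|Z_0|\le C\delta^{1/2}$ such that
$$|\psi(z)-z|\le16\quad\text{and}\quad|\partial\psi(z)-1|\le\tfrac14\qquad\text{for a.e.\ }z\in(E\cap\Sigma)\setminus Z_0.$$
\end{lemma}

\begin{proof}
Let $\tilde\psi$ be obtained from $\psi$ by harmonic extension into each $B\in\B_0$. This does not increase the Dirichlet energy. Hence $\tilde\psi\in W^{1,2}_{\mathrm{loc}}(\C)$, and its derivatives agree with those of $\psi$ a.e.\ outside $\bigcup\B_0$. Differentiating the Poisson integral and integrating by parts, we find
$$|\dbar\tilde\psi(z)|\le\frac1{2\pi}\int_{\partial B}\frac{|d\psi(\zeta)|}{|\zeta-z|},\qquad z\in B.$$
Therefore $\int_B|\dbar\tilde\psi|\,dA\le Cq_Br_B$.

Let $w=\tilde\psi-z$. By \eqref{eq:psi} and the maximum principle, $|w|\le9R$ on $\D(0,3R)$. Let $\xi\colon\C\to[0,1]$ be $1$-Lipschitz, with $\xi=0$ on $\D$ and $\xi=1$ outside $\D(0,2)$. Then
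$$\dbar(\xi w)=u_1+u_2,\qquad u_1=w\,\dbar\xi,\quad u_2=\xi\,\dbar\tilde\psi.$$
Both functions lie in $L^2$ and have bounded support. The first vanishes outside $\overline\D(0,2)$ and satisfies $\|u_1\|_1\le14\pi R$. The second vanishes a.e.\ outside $\bigcup\B_0$, so \eqref{eq:small} and \eqref{eq:psi} give
$$\|u_2\|_1\le C\sum_{\B_0}q_Br_B\le C\delta^{1/2}.$$

Let $\mathcal C$ and $\mathcal S$ be the Cauchy and Beurling transforms, with kernels $1/(\pi z)$ and $-1/(\pi z^2)$. Since $\xi w$ vanishes at $\infty$, almost everywhere on $\Sigma$ we have
$$w=\mathcal Cu_1+\mathcal Cu_2,\qquad\partial w=\mathcal Su_1+\mathcal Su_2.$$
On $\Sigma$, the first terms satisfy
$$|\mathcal Cu_1|\le\frac{14R}{R-2}\le15,\qquad|\mathcal Su_1|\le\frac{14R}{(R-2)^2}\le\frac18.$$
We have $\int_\Sigma|\mathcal Cu_2|\,dA\le C\|u_2\|_1$, and $\mathcal S$ is of weak type $(1,1)$ \cite[Chapter 4]{AIM09}. Thus $|\mathcal Cu_2|\le1$ and $|\mathcal Su_2|\le1/8$ on $\Sigma$, outside a set of area at most $C\delta^{1/2}$. The lemma follows.
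\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
Let $\chi\colon\C\to[0,1]$ be $(1/R)$-Lipschitz, with $\chi=1$ on $\D(0,R)$ and $\chi=0$ outside $\D(0,2R)$. Define
$$g=z+\chi\cdot(\psi-z),\qquad Z=Z_0\cup(\Omega\cap\Sigma).$$
Almost everywhere on $\Sigma\setminus\bigcup\B$ we have $\dbar\psi=0$, and so
$$\dbar g=(\psi-z)\,\dbar\chi,\qquad\partial g=1+\chi\cdot(\partial\psi-1)+(\psi-z)\,\partial\chi.$$
By \eqref{eq:psi}, $|\dbar g|\le5$ there. By Lemma \ref{lem:shell}, $|\dbar g|\le1/25$ and $|\partial g|\ge1/2$ a.e.\ on $(E\cap\Sigma)\setminus Z_0$. We let $\mu=\dbar g/\partial g$ on this last set, $\mu=\mu_0$ on $\D$, and $\mu=0$ elsewhere. Then \ref{it:a} and \ref{it:b} hold.

For $B\in\B_0$, define on $\partial B$
$$\beta_B=\chi(a_B)\psi,\qquad p_B=(\chi-\chi(a_B))\psi+(1-\chi)z.$$
Then $\beta_B$ is round with radius $\sigma_B=\chi(a_B)q_B$. By \eqref{eq: psi} we have $\ell(p_B)\le Cr_B(q_B+1)\le Cr_B$ and $\sum\sigma_B^2\le C$, which is \ref{it:c}. Finally, $g=\psi$ on $\D(0,R)$, and this disk contains every $B\in\B_1$. So \ref{it:d} follows from Lemma \ref{lem:round}.
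\end{proof}

\section{Removing the area of the boundary}\label{sec:global}

\begin{proposition}\label{prop:global}
There is an absolute constant $c_0\in(0,1)$ with the following property. Suppose that $\infty\in\Omega$, that $\Omega$ satisfies \eqref{eq:standing}, and that $\varepsilon>0$. Then there is a homeomorphism $F$ of $\hatc$ that fixes $\infty$, is conformal on $\Omega$, maps each $B\in\B$ onto a disk, and satisfies
$$|F(E)|\le(1-c_0)|E|\quad\text{and}\quad\sup_{z\in\C}|F(z)-z|\le4\varepsilon.$$
\end{proposition}

We may assume that $|E|>0$, that $\hatc\setminus\Omega\subset\D(0,1/2)$, and that $1/\varepsilon$ is an integer. We fix $\delta\in(0,\delta_0]$, which will be taken small depending only on $\varepsilon$ and $|E|$.

\subsection{Construction of the map}
Consider the dyadic squares of side length $h$, and let $r=h/(20R)$. We call such a square $Q$ \emph{good} if $|N\cap Q|\le\delta r^2$. By the Lebesgue density theorem, we may fix $h\le\varepsilon/4$ so that the good squares have total area at least $|E|/2$. They meet $E$ and hence lie in $\D$. Summing over the good squares, we have
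\begin{equation}\label{eq:count}
c|E|\le\sum_Qr^2\le\pi.
\end{equation}

In a good square $Q$, the concentric open disk of radius $h/20$ meets $E=\partial\Omega$, so it contains a point $z_Q\in\Omega$. Since $\D(z_Q,4Rr)\subset Q$, Proposition \ref{prop:local} applies at $z_Q$. It gives a map $g_Q$, a coefficient $\mu_Q$, a set $Z_Q$, and families $\B_1(Q)\subset\B_0(Q)$.

Let $g=g_Q$ and $\mu=\mu_Q$ on each good square, and let $g(z)=z$ and $\mu=0$ elsewhere. There are finitely many good squares, so $\mu$ is a Beltrami coefficient. Let $f$ be the principal solution provided by Lemma \ref{lem:reflect} for $\mu$ and the whole family $\B$. It is conformal on $\Omega$. We write $f(B)=\D(b_B,\rho_B)$. By \eqref{eq:sigma},
\begin{equation}\label{eq:total}
\pi\sum_{B\in\B}\rho_B^2\le|f(\D)|\le\pi.
\end{equation}

We define $F=f$ on $\overline\Omega$ and extend radially into each $B\in\B$:
$$F(a_B+s(\zeta-a_B))=b_B+s(f(\zeta)-b_B),\qquad\zeta\in\partial B,\quad0\le s\le1.$$
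This map is bijective. It is continuous because $F=f$ on $\partial B$ and $|F-f|\le2\rho_B$ on $B$, and only finitely many $\rho_B$ exceed any given positive number. Hence $F$ is a homeomorphism. It remains to prove the two estimates.

\subsection{Comparison with the local deformations}
Let
$$V=\C\setminus\Big(\bigcup\B\cup\bigcup_Q\overline\D(z_Q,2Rr)\Big),\qquad\B'=\B\setminus\bigcup_Q\B_0(Q).$$
On $V$ and on the disks of $\B'$, the map $g$ is the identity. For $B\in\B'$, set $I_B=\int_BJ(f-z)\,dA$. Lemma \ref{lem:area} gives $I_B\ge\pi(\rho_B-r_B)^2$.

\begin{lemma}\label{lem:compare}
We have
\begin{align*}
&\int_V|\partial f-1|^2\,dA+\sum_{B\in\B'}I_B\\
&\qquad+\sum_Q\Big(\int_{\Omega\cap\D(z_Q,2r)}|f'-g'|^2\,dA+\pi\sum_{B\in\B_1(Q)}(\rho_B-\sigma_B)^2\Big)\le C\delta^{1/2}.
\end{align*}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:area} and property \ref{it:d}, the left-hand side is at most the integral of $J(f-g)$ over the union of the sets that appear in it. These sets are pairwise disjoint. In view of \eqref{eq:null}, it suffices to show that the integral over the rest of the plane is at least $-C\delta^{1/2}$.

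Outside $\bigcup\B$ and the sets $Z_Q$, both maps solve the Beltrami equation with coefficient $\mu$, so $J(f-g)\ge0$ a.e. On $Z_Q$ we have $\dbar f=0$, and hence $J(f-g)\ge-|\dbar g|^2\ge-25$. By \ref{it:b} and \eqref{eq:count}, the sets $Z_Q$ contribute at least $-C\delta^{1/2}$ in total.

For $B\in\B_0(Q)$, property \ref{it:c} and \eqref{eq:area} give
$$\int_BJ(f-g)\,dA\ge-Cr_B(\rho_B+\sigma_B+r_B).$$
Summing over all these disks and all good squares, we have $\sum r_B^2\le\delta$ and $\sum(\rho_B^2+\sigma_B^2)\le C$, by \ref{it:c}, \eqref{eq:count}, and \eqref{eq:total}. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\subsection{The area estimate}
Consider the quantity
$$X^2=|\Omega\cap V\cap\D|+\pi\sum_{\B'}r_B^2+\sum_Q\Big(\int_{\Omega\cap\D(z_Q,2r)}|g'|^2\,dA+\pi\sum_{\B_1(Q)}\sigma_B^2\Big).$$
The first two terms account for all of $N\cap\D$, except for a part contained in the good squares. By \ref{it:d} and \eqref{eq:count}, there is an absolute constant $c_2\in(0,1)$ such that
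$$X^2\ge|N\cap\D|-\pi\delta+c_2|E|=\pi-(1-c_2)|E|-\pi\delta.$$

Let $Y^2$ be the total area of the images under $f$ of the sets that appear in $X^2$. These sets are pairwise disjoint subsets of $N\cap\D$, so \eqref{eq:total} gives $|f(E)|+Y^2\le\pi$. Lemma \ref{lem:compare} and the triangle inequality in $L^2\oplus\ell^2$ give $|X-Y|\le C\delta^{1/4}$. Hence
$$|F(E)|=|f(E)|\le\pi-X^2+C\delta^{1/4}\le(1-c_2)|E|+C\delta^{1/4}.$$
For small $\delta$, this is the first estimate of Proposition \ref{prop:global}, with $c_0=c_2/2$.

\subsection{The uniform estimate}
Let $w=F-z$. Outside $\D$ we have $w=\sum_{n\ge1}w_nz^{-n}$, and $\pi\sum n|w_n|^2\le C\delta^{1/2}$ by Lemma \ref{lem:compare}. Therefore
\begin{equation}\label{eq:far}
|w(z)|\le C\delta^{1/4}\quad\text{for }|z|\ge2.
\end{equation}

For $B\in\B'$, let $o_B=\max_{\partial B}|w-(b_B-a_B)|$. By the definition of $F$, the oscillation of $w$ on $\overline B$ is at most $2o_B$. Inequality \eqref{eq:osc}, H\"older's inequality, and Lemma \ref{lem:compare} give
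\begin{equation}\label{eq:sumosc}
\sum_{\B'}r_Bo_B\le C\Big(\sum_{\B'}I_B\Big)^{1/2}+C\Big(\sum_{\B'}I_B\Big)^{1/3}\le C\delta^{1/6}.
\end{equation}

Let $T=\{y\in[-2,2]:\dist(y,h\mathbb Z)<h/4\}$. For $y\in T$, let $\gamma_y$ be the segment from $-2+iy$ to $2+iy$. The disk $\D(z_Q,3Rr)$ lies within distance $h/5$ of the center of $Q$, so $\gamma_y$ is contained in $V\cup\bigcup\B'$.

For a.e.\ $y\in T$, the quasiconformal map $f$ is absolutely continuous on $\gamma_y$, and the derivative of $f-z$ along $\gamma_y$ equals $\partial f-1$ a.e.\ on $\gamma_y\cap V$. The integral of this derivative over a chord $\gamma_y\cap B$ has modulus at most $2o_B$. It follows that the oscillation of $w$ on $\gamma_y$ is at most
$$v(y)=\int_{\gamma_y\cap V}|\partial f-1|\,dx+2\sum_{B\cap\gamma_y\ne\emptyset}o_B.$$
By Fubini's theorem, Lemma \ref{lem:compare}, and \eqref{eq:sumosc},
$$\int_Tv(y)\,dy\le4\Big(\int_V|\partial f-1|^2\,dA\Big)^{1/2}+4\sum_{\B'}r_Bo_B\le C\delta^{1/6}.$$

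Divide $[-2,2]$ into intervals of length $\varepsilon$. Each of them meets $T$ in a set of measure at least $\varepsilon/4$. So each contains a height $y$ for which the oscillation of $w$ on $\gamma_y$ is at most $C\delta^{1/6}/\varepsilon$. If $\delta$ is small, then \eqref{eq:far} implies that $|w|\le\varepsilon$ on these segments and on $\{|z|\ge2\}$. The same argument applies to vertical segments.

We have thus divided $[-2,2]^2$ into rectangles of diameter less than $3\varepsilon$ on whose boundaries $|w|\le\varepsilon$. The homeomorphism $F$ maps each rectangle into the convex hull of the image of its boundary. Hence $|w|\le4\varepsilon$ everywhere. This proves Proposition \ref{prop:global}.\qed

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $d_s$ be the spherical metric. The homeomorphisms of $\hatc$ form a complete metric space with respect to
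$$d(f,g)=\sup_{\hatc}d_s(f,g)+\sup_{\hatc}d_s(f^{-1},g^{-1}),$$
and $d$ induces the topology of uniform convergence. The subset $\mathcal F(\Omega)$ is closed. Indeed, conformality on $\Omega$ passes to a limit homeomorphism, and a Jordan curve that is a Hausdorff limit of circles is a circle.

Let $\mathcal U_n$ be the set of $f\in\mathcal F(\Omega)$ for which $f(\partial\Omega)$ has spherical area less than $1/n$. It is open, because the area of a compact set is the limit of the areas of its neighborhoods.

To see that $\mathcal U_n$ is dense, let $f\in\mathcal F(\Omega)$. After rotating the sphere, we may assume that $\infty\in f(\Omega)$. Apply Proposition \ref{prop:global} $k$ times in succession, starting with $f(\Omega)$ and using $\varepsilon/k$ in place of $\varepsilon$. We obtain $F\in\mathcal F(f(\Omega))$ with
$$\sup_\C|F-z|\le4\varepsilon\quad\text{and}\quad|F(f(\partial\Omega))|\le(1-c_0)^k|f(\partial\Omega)|.$$
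For large $k$ and small $\varepsilon$, the map $F\circ f$ lies in $\mathcal U_n$ and is as close to $f$ as we wish. By Baire's theorem, $\bigcap_n\mathcal U_n$ is a dense $G_\delta$ set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:koebe}]
By \cite[Theorem 1.1]{Ope26}, the given domain can be mapped conformally onto a circle domain $\Omega$. Compose this map with one provided by Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rigid}]
The condition is clearly necessary. Suppose that $\Omega$ satisfies it, and let $g\colon\Omega\to D$ be a conformal map onto a circle domain. By Theorem \ref{thm:main}, there are $F_n\in\mathcal F(D)$ converging to the identity such that $F_n(\partial D)$ has area zero. Each $F_n\circ g$ is the restriction of a M\"obius transformation, and hence so is the non-constant limit $g$.
\end{proof}

\begin{remark}
The proof uses neither the connectedness of $\Omega$ nor the disjointness of the closures of the disks in $\B$. It applies to every non-empty open set satisfying \eqref{eq:standing}, provided that the members of $\mathcal F(\Omega)$ are required to be conformal on $\Omega$ and to map each $B\in\B$ onto a disk. For instance, suppose that a locally finite triangulation has a circle packing whose carrier is a circle domain, and let $\Omega$ be the union of the interstices. We conclude that the same triangulation has a circle packing whose carrier is a circle domain with boundary of area zero.
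\end{remark}

\section{No improvement beyond area zero}\label{sec:example}

One may ask whether the boundary in Theorem \ref{thm:koebe} can be made smaller still, for example of Hausdorff dimension less than $2$. Product sets of the kind considered by Ahlfors and Beurling \cite{AB50} show that it cannot.

Let $\omega$ be an increasing gauge function with $\omega(t)/t^2\to\infty$ as $t\to0$. Choose a strictly decreasing sequence $1=a_0>a_1>\cdots$ that tends to $0$ so slowly that
$$a_n^2\inf_{0<t\le2^{-n}}\frac{\omega(t)}{t^2}\ge1\quad\text{for all large }n.$$
Let $K\subset[0,1]$ be the symmetric Cantor set whose $n$th stage consists of $2^n$ intervals of length $l_n=2^{-n}a_n$. Then $K$ has length zero. Put $E=K\times K$.

For large $n$, a set of diameter $t\in[l_{n+1},l_n)$ meets at most four squares of stage $n$. Its mass for the natural probability measure on $E$ is therefore at most
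$$4\cdot4^{-n}\le16\,\omega(l_{n+1})\le16\,\omega(t).$$
Thus $E$ has positive Hausdorff measure $\mathcal H^\omega$. The same holds for its M\"obius images, measured in the spherical metric, since M\"obius transformations are bi-Lipschitz.

Now let $f$ be any conformal map of $\hatc\setminus E$ into $\hatc$, normalized so that $f(\infty)=\infty$. Near $E$, the map $f$ is bounded and has finite Dirichlet integral. Almost every horizontal line and almost every vertical line misses $E$, so $f\in W^{1,2}_{\mathrm{loc}}(\C)$ with $\dbar f=0$ a.e. By Weyl's lemma, $f$ extends to an entire function with a simple pole at $\infty$, and hence is affine. Consequently, every domain conformally equivalent to $\hatc\setminus E$ has a boundary of positive $\mathcal H^\omega$-measure.

\begin{thebibliography}{BKM09}

\bibitem[AB50]{AB50} L. Ahlfors and A. Beurling, \emph{Conformal invariants and function-theoretic null-sets}, Acta Math. \textbf{83} (1950), 101--129.

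\bibitem[Ast94]{Ast94} K. Astala, \emph{Area distortion of quasiconformal mappings}, Acta Math. \textbf{173} (1994), 37--60.

\bibitem[AIM09]{AIM09} K. Astala, T. Iwaniec, and G. Martin, \emph{Elliptic partial differential equations and quasiconformal mappings in the plane}, Princeton University Press, 2009.

\bibitem[Bis94]{Bis94} C. J. Bishop, \emph{Some homeomorphisms of the sphere conformal off a curve}, Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{19} (1994), 323--338.

\bibitem[BKM09]{BKM09} M. Bonk, B. Kleiner, and S. Merenkov, \emph{Rigidity of Schottky sets}, Amer. J. Math. \textbf{131} (2009), 409--443.

\bibitem[Cou50]{Cou50} R. Courant, \emph{Dirichlet's principle, conformal mapping, and minimal surfaces}, Interscience, 1950.

\bibitem[HaS62]{HaS62} Z. Hashin and S. Shtrikman, \emph{A variational approach to the theory of the effective magnetic permeability of multiphase materials}, J. Appl. Phys. \textbf{33} (1962), 3125--3131.

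\bibitem[HS93]{HS93} Z.-X. He and O. Schramm, \emph{Fixed points, Koebe uniformization and circle packings}, Ann. of Math. (2) \textbf{137} (1993), 369--406.

\bibitem[HS94]{HS94} Z.-X. He and O. Schramm, \emph{Rigidity of circle domains whose boundary has $\sigma$-finite linear measure}, Invent. Math. \textbf{115} (1994), 297--310.

\bibitem[HK90]{HK90} D. A. Herron and P. Koskela, \emph{Quasiextremal distance domains and conformal mappings onto circle domains}, Complex Variables Theory Appl. \textbf{15} (1990), 167--179.

\bibitem[KN24]{KN24} C. Karafyllia and D. Ntalampekos, \emph{Uniformization of Gromov hyperbolic domains by circle domains}, preprint, 2024.

\bibitem[KN26]{KN26} C. Karafyllia and D. Ntalampekos, \emph{Koebe uniformization, John domains, and transboundary modulus}, arXiv:2609.31216.

\bibitem[Koe08]{Koe08} P. Koebe, \emph{\"Uber die Uniformisierung beliebiger analytischer Kurven, III}, Nachr. Ges. Wiss. G\"ottingen (1908), 337--358.

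\bibitem[Koe18]{Koe18} P. Koebe, \emph{Zur konformen Abbildung unendlich-vielfach zusammenh\"angender schlichter Bereiche auf Schlitzbereiche}, Nachr. Ges. Wiss. G\"ottingen (1918), 60--71.

\bibitem[LR26]{LR26} C. Li and K. Rajala, \emph{Conformal uniformization of uniformly non-collinear domains}, arXiv:2611.41295.

\bibitem[NY26]{NY26} D. Ntalampekos and M. Younsi, \emph{Conformal rigidity: progress and challenges}, arXiv:2610.00560.

\bibitem[Ope26]{Ope26} OpenAI, \emph{Koebe's circle-domain conjecture}, preprint, September 23, 2026, available at \texttt{github.com/openai/math}.

\bibitem[Pom75]{Pom75} Ch. Pommerenke, \emph{Univalent functions}, Vandenhoeck \& Ruprecht, 1975.

\bibitem[Sch95]{Sch95} O. Schramm, \emph{Transboundary extremal length}, J. Anal. Math. \textbf{66} (1995), 307--329.

\bibitem[Sib68]{Sib68} R. J. Sibner, \emph{Remarks on the Koebe Kreisnormierungsproblem}, Comment. Math. Helv. \textbf{43} (1968), 289--295.

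\end{thebibliography}

\end{document}
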